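\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
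\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pn}{\{p_i\}_{i=1}^{n}}

\begin{document}
\title{Bounding the Modular Compactifications of $\mathcal{M}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compactifications of $\M_{g,n}$ by curves which are allowed to be non-reduced, with no restriction on their singularities and no polarization. In characteristic zero, we prove that a multiple component of a curve in any such compactification has multiplicity at most $3g-3+n$. The only possible exceptions are elliptic components whose $j$-invariants lie in a finite set. We deduce that there are finitely many compactifications in which this exception does not occur, and that a single projective variety dominates every compactification away from the exception. Similar results hold for stacks with a proper good moduli space. The main tool is a slope inequality for the dualizing sheaf of a smoothable curve.
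\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\emph{Notation: We work over an algebraically closed field $k$ of characteristic zero, and we assume $2g-2+n>0$. A curve of genus $g$ is a proper one-dimensional scheme $C$ with $h^0(\OO_C)=1$ and $h^1(\OO_C)=g$. It may be non-reduced, and its marked points are arbitrary. A component of $C$ is called rational or elliptic if the normalization of its reduced structure has genus zero or one, and multiple if $C$ is non-reduced at its generic point.}

\subsection{Statement of main result}

In \cite{Smyth}, Smyth proposed to classify the stability conditions for curves, that is, the proper open substacks of the stack of all smoothable curves. He solved the problem for reduced curves whose rational components have at least three distinguished points, and the answer is a finite combinatorial list. Many compactifications outside this list are now known. Those by reduced Gorenstein curves of genus one have been classified \cite{BKN, BB}, and compactifications by curves with $A$-singularities have been constructed in higher genus \cite{GMP}.

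All of this work concerns reduced curves. But non-reduced curves enter the subject as soon as one looks at plane quartics. Ribbons arise as limits of canonical curves \cite{BE}, and they occur in the Hassett--Keel program in genus three and four \cite{HL, ADLW}. Once such curves are admitted, it is no longer clear that the classification problem has a finite answer.

\begin{problem}
How non-reduced can the curves in a modular compactification of $\M_{g,n}$ be? Are there only finitely many modular compactifications?
\end{problem}

Let $\U_{g,n}$ be the stack of flat, proper, finitely presented families of curves of genus $g$ with $n$ sections. By the main theorem of Hall's appendix to \cite{Smyth}, it is algebraic, locally of finite type, and has finitely presented diagonal. Let $\V_{g,n}\subset\U_{g,n}$ be the closure of $\M_{g,n}$, with its reduced structure. The points of $\V_{g,n}$ are the \emph{smoothable} pointed curves. The following definition extends those of \cite{Smyth, FS} to non-reduced curves.

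\begin{definition}
Let $\X\subset\V_{g,n}$ be a non-empty open substack of finite type.
\begin{enumerate}
\item $\X$ is a \emph{modular compactification} if it is a proper Deligne--Mumford stack.
\item $\X$ is a \emph{weakly modular compactification} if it has affine stabilizers and a proper good moduli space $\pi:\X\to X$ in the sense of \cite{Alper}.
\end{enumerate}
\end{definition}

A modular compactification is weakly modular, with $X$ its coarse space. In either case there is a natural rational map $\Mbar_{g,n}\dashrightarrow X$ from the coarse space of stable curves. If this map is birational, we call the normalization of $X$ the \emph{birational model} defined by $\X$.

\begin{definition}
For a weakly modular compactification $\X$, let $J(\X)\subset k$ be the set of $j$-invariants of those elliptic components of curves in $\X$ whose multiplicity exceeds $3g-3+n$.
\end{definition}

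Our main results are the following two theorems.

\begin{theorem}[Multiplicities]\label{T:Mult}
Let $\X$ be a weakly modular compactification of $\M_{g,n}$.
\begin{enumerate}
\item Every non-elliptic multiple component of a curve in $\X$ has multiplicity at most $3g-3+n$.
\item The set $J(\X)$ is finite.
\item If $g\le 1$, no curve in $\X$ has a multiple rational component.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finiteness]\label{T:Finite}
Fix $g$ and $n$.
\begin{enumerate}
\item There is a normal projective variety $T$, with a birational morphism $T\to\Mbar_{g,n}$, having the following property. For every weakly modular compactification $\X$, the map $T\dashrightarrow X$ is regular, except possibly over stable curves with a component whose normalization covers an elliptic curve with $j$-invariant in $J(\X)$.
\item There are finitely many modular compactifications with $J(\X)=\emptyset$.
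\item The weakly modular compactifications with $J(\X)=\emptyset$ define finitely many birational models.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{S:Mult} for Theorem \ref{T:Mult} and Section \ref{S:Finite} for Theorem \ref{T:Finite}.
\end{proof}

Neither theorem assumes that the curves are Gorenstein or that their dualizing sheaves are positive. Reduced Gorenstein curves with ample log canonical bundle are known to be bounded \cite{TV}. Here the required positivity is deduced from the existence of a moduli space.

\begin{remark}\label{R:Gap}
We fall short of a complete answer to the finiteness question, because we do not know whether $J(\X)$ can be non-empty. We do prove (2) and (3) with $J(\X)=\emptyset$ replaced by any fixed bound on the multiplicities of elliptic components. An infinite sequence of compactifications would therefore need elliptic components of unbounded multiplicity whose $j$-invariants cannot be varied.
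\end{remark}

Two examples show what these theorems have to account for.

\begin{example}[Plane quartics]\label{E:Quartic}
Let $\X\subset\U_{3,4}$ be the open substack of Gorenstein curves with $\omega_C$ very ample, such that no three marked points are collinear in the canonical embedding. The marked points give a projective frame, so $\X$ is the linear system $\PP^{10}$ of quartics through four fixed points. It is thus a modular compactification of $\M_{3,4}$. It contains double conics, and unions of a triple line with a line. No classification by reduced curves can see it.
\end{example}

\begin{example}[Multiple elliptic tails]\label{E:Tails}
Suppose $g\ge1$ and $(g,n)\ne(1,1)$. In Appendix \ref{A:Tails} we construct, for every $m\ge3$, a smoothable $n$-pointed curve of genus $g$ with finite automorphism group and an elliptic component of multiplicity $m$. So the Deligne--Mumford locus of $\V_{g,n}$ is not of finite type, and Theorem \ref{T:Mult} cannot be proved from automorphisms alone.
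\end{example}

\subsection{Consequences of main result}

\subsubsection{Reduced curves}
If the curves in $\X$ are reduced, then $J(\X)=\emptyset$. Theorem \ref{T:Finite} thus shows that, in characteristic zero, the problem posed in \cite{Smyth} has a finite answer for every $g$ and $n$. In genus zero all components are rational, so Theorem \ref{T:Mult}(3) shows that nothing is lost by considering only reduced curves.

\begin{corollary}
Every weakly modular compactification of $\M_{0,n}$ consists of reduced curves.
\end{corollary}

\subsubsection{Modular blow-ups}
Weighted blow-ups of a boundary stratum of codimension at least two produce infinitely many divisors over $\Mbar_{g,n}$. Only finitely many of them can be divisors on a moduli space of curves. This statement needs no hypothesis on $J(\X)$.

\begin{corollary}\label{C:Divisors}
Consider the exceptional divisors over $\Mbar_{g,n}$ whose centre contains a stable curve with no component whose normalization covers an elliptic curve. Only finitely many of them appear on the birational model of some weakly modular compactification. This applies in particular to the divisors whose centre is a closed boundary stratum.
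\end{corollary}
\begin{proof}
Suppose such a divisor appears on the birational model of $\X$. By Theorem \ref{T:Finite}(1), its centre on $T$ meets the open set where $T\dashrightarrow X$ is regular. This centre dominates a divisor of the normalization of $X$, so it is one of the finitely many exceptional divisors of $T\to\Mbar_{g,n}$. For the last sentence, note that every closed stratum contains a curve whose components are all rational.
\end{proof}

\subsection{Outline of proof}

Let $B$ be a component of a curve $C$, with multiplicity $m_B$ and normalization $\nu:\tilde B\to C$ of genus $h_B$. Our basic invariant is the vector bundle
\[
E_B:=\nu^*\omega_C/\text{torsion}
\]
on $\tilde B$. Its rank is the Cohen--Macaulay type of $C$ at the generic point of $B$. Let $\mu_B$ be the smallest slope of a quotient bundle of $E_B$.

Section \ref{S:Prelim} gives two opposing estimates. If $B$ is multiple, a map $E_B\to\OO_{\tilde B}$ produces a unipotent automorphism of $C$. Hence $\mu_B\ge1-h_B$ whenever the automorphism group is reductive. On the other hand, a smoothable curve satisfies $\sum_B m_B\mu_B\le 2g-2$.

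In Section \ref{S:Mult} we combine these to bound the multiplicities of rational components. The Riemann--Hurwitz formula handles components of genus at least two. Neither argument says anything about elliptic components, and for these we use properness. If the $j$-invariant can vary, then the component degenerates to rational curves of at least the same multiplicity.

In Section \ref{S:Finite} we show that the relevant curves lie in an open substack $\W\subset\V_{g,n}$ of finite type. The variety $T$ is obtained by flattening the graph of $\W\dashrightarrow\Mbar_{g,n}$, and noetherian arguments finish the proof. Finiteness results for open subsets of a fixed ambient space go back to Bia\l ynicki-Birula \cite{BBirula}; see also \cite{Zhang} for stacks. We prove directly the statements we need.

\subsection{Notation}

The symbols $m_B$, $h_B$, $E_B$ and $\mu_B$ keep the meanings above. Since $h^0(\OO_C)=1$, a curve is connected and has no embedded points, so it is Cohen--Macaulay. We write $\Delta=\Spec k[[t]]$. A \emph{smoothing} of a pointed curve is a family over $\Delta$ with that special fibre and with generic fibre in $\M_{g,n}$. Every $k$-point of $\V_{g,n}$ has a smoothing, and every smoothing is projective over $\Delta$. We set
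\[
N:=2g-2+n+\max(g-1,0),
\]
so that $N=3g-3+n$ when $g\ge1$.

We use the following properties of a good moduli space $\pi:\X\to X$ from \cite{Alper}. It is universally closed and commutes with extension of the ground field. Each geometric fibre has a unique closed point, and the stabilizer of this point is reductive.

\section{Preliminaries on non-reduced curves}\label{S:Prelim}

\subsection{Automorphisms and the dualizing sheaf}

Let $B$ be a component of $C$, and set $I_B:=\sHom(\nu_*\OO_{\tilde B},\OO_C)$. Since $C$ has no embedded points, evaluation at $1$ identifies $I_B$ with an ideal of $\OO_C$. This ideal is also a module over $\OO_{\tilde B}$. Using $\OO_C=\sHom(\omega_C,\omega_C)$ and duality for the finite map $\nu$, we find
\begin{equation}\label{E:Ideal}
I_B=\sHom(\nu_*\nu^*\omega_C,\omega_C)=\nu_*(E_B^\vee\otimes\omega_{\tilde B}).
\end{equation}

\begin{lemma}\label{L:Multiple}
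Suppose that $\Aut(C,\pn)$ is reductive. If $B$ is a multiple component, then $\mu_B\ge1-h_B$.
\end{lemma}
\begin{proof}
At the generic point of $B$, the ideal $I_B$ is the socle of an Artinian local ring which is not a field. At the other generic points of $C$ it is zero. Therefore $I_B$ lies in the nilradical, and it is killed by $\nu^*:\OO_C\to\nu_*\OO_{\tilde B}$. Since $\OO_C$ acts on $I_B$ through $\nu^*$, we also have $I_B^2=0$.

By \eqref{E:Ideal}, a section $\sigma\in H^0(E_B^\vee)$ is a map $\nu_*\omega_{\tilde B}\to I_B$. It defines a derivation
\[
\delta_\sigma:\OO_C\to I_B,\qquad f\mapsto\sigma(d\nu^*f),
\]
which vanishes on $I_B$ and is non-zero if $\sigma\ne0$. Then $1+\delta_\sigma$ is an automorphism of $\OO_C$. It is the identity on $C_{\mathrm{red}}$, so it fixes the marked points. We obtain an injective homomorphism from the vector group $H^0(E_B^\vee)$ to $\Aut(C,\pn)$. Its image is normalized by every automorphism preserving $B$, and so by the identity component. Reductivity forces $H^0(E_B^\vee)=0$.

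If $Q$ is a quotient bundle of $E_B$, it follows that $H^0(Q^\vee)=0$. By Riemann--Roch, the slope of $Q$ is at least $1-h_B$.
\end{proof}

Now suppose $m_B=1$. Then $\nu^*$ maps $I_B$ isomorphically onto an ideal $\OO_{\tilde B}(-\cc_B)$. The effective divisor $\cc_B$ is supported exactly at the points lying over the singular locus of $C$, and \eqref{E:Ideal} gives $E_B=\omega_{\tilde B}(\cc_B)$. Let $P_B$ be the sum of those marked points on $B$ at which $C$ is smooth, and put
\[
w_B:=\mu_B+\deg P_B=2h_B-2+\deg(\cc_B+P_B).
\]
The next lemma adapts the argument given for genus zero in \cite{Smyth}.

\begin{lemma}\label{L:Reduced}
Suppose that $\Aut(C,\pn)$ is reductive and $m_B=1$. Then $w_B\ge0$. If $B$ is rational and $w_B=0$, then $\cc_B+P_B$ is a sum of two distinct points and $\Aut(C,\pn)$ is infinite.
\end{lemma}
\begin{proof}
We may assume $\tilde B=\PP^1$. The sheaf $\OO_C$ is the fibre product of $\nu_*\OO_{\tilde B}$ and $\OO_C/I_B$ over $\nu_*\OO_{\cc_B}$. Hence an automorphism of $\tilde B$ which is the identity on the subscheme $\cc_B+P_B$ extends to $(C,\pn)$.

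This divisor is non-zero, since otherwise $C$ would be an unmarked $\PP^1$. If it equals $q$ or $2q$, the translations of $\PP^1\setminus\{q\}$ extend. They give a normal subgroup $\mathbb G_a$ of the identity component, which contradicts reductivity. If it is a sum of two distinct points, the group $\mathbb G_m$ fixing these points extends.
\end{proof}

\subsection{A slope inequality for smoothable curves}

Let $\C\to\Delta$ be a smoothing of $C$. When $C$ is non-reduced, the surface $\C$ need not be normal. By semistable reduction, after a finite base change there is a projective morphism $f:\cS\to\C$ with the following properties. It is an isomorphism on generic fibres, $\cS$ is regular, and the special fibre $\sum_vS_v$ is a reduced nodal curve with smooth components.

If $S_v$ dominates a component $B$, let $d_v$ be the degree of $S_v\to\tilde B$. Pushing forward the divisor of $t$ gives
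\begin{equation}\label{E:Degree}
m_B=\sum_{f(S_v)=B}d_v.
\end{equation}
The genera of the $S_v$ sum to at most $g$. So $C$ has at most $g$ non-rational components, and the Riemann--Hurwitz formula gives
\begin{equation}\label{E:Hurwitz}
\sum_{h_B\ge2}m_B(h_B-1)\le\max(g-1,0).
\end{equation}

Since $\cS$ is a regular surface,
\[
\LL:=(f^*\omega_{\C/\Delta})^{\vee\vee}
\]
is a line bundle. It has degree $2g-2$ on the fibres.

\begin{proposition}[Slope inequality]\label{P:Slope}
We have $\deg\LL|_{S_v}\ge0$ if $f$ contracts $S_v$, and $\deg\LL|_{S_v}\ge d_v\mu_B$ if $S_v$ dominates $B$. Consequently, every smoothable curve satisfies
\[
\sum_Bm_B\,\mu_B\le2g-2.
\]
\end{proposition}
\begin{proof}
The map $f^*\omega_{\C/\Delta}\to\LL$ is surjective away from finitely many points, so its restriction to each $S_v$ is non-zero. Since $\C\to\Delta$ is a Cohen--Macaulay morphism, $\omega_{\C/\Delta}$ restricts to $\omega_C$. We therefore have a non-zero map
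\[
(f|_{S_v})^*\omega_C\longrightarrow\LL|_{S_v}.
\]
If $S_v$ is contracted, the source is a trivial bundle, so $\deg\LL|_{S_v}\ge0$. If $S_v$ dominates $B$, the map kills torsion and factors through the pull-back of $E_B$. In characteristic zero, pull-back by a finite map of smooth curves preserves the Harder--Narasimhan filtration. Hence $\deg\LL|_{S_v}\ge d_v\mu_B$. Now sum over $v$ and use \eqref{E:Degree}.
\end{proof}

For a Gorenstein curve this is an equality, namely $\deg\omega_C=2g-2$. In low genus we need a local form of the estimate. Using the identification of the generic fibres, write
\[
\LL=\omega_{\cS/\Delta}\Big(\sum_vc_vS_v\Big).
\]

\begin{lemma}\label{L:Conductor}
If $S_v$ dominates $B$, then $c_v>0$ if and only if $B$ is multiple. If $Z$ is a connected component of the union of the $S_v$ with $c_v>0$, then $\deg\LL|_Z\le2p_a(Z)-2$.
\end{lemma}
\begin{proof}
Let $R$ be the local ring of $\C$ at the generic point of $B$. Its normalization $R'$ is the semilocal ring of the components $S_v$ dominating $B$. Let $\omega$ and $\omega'=(\omega:R')$ be the stalks of $\omega_{\C/\Delta}$ and $f_*\omega_{\cS/\Delta}$. Since $R=(\omega:\omega)$, the conductor is
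\[
(R:R')=(\omega:\omega R')=(\omega':\omega R'),
\]
and it has order $c_v$ along $S_v$.

If $m_B=1$, then $R$ is a discrete valuation ring and $c_v=0$. If $m_B>1$, then $R\ne R'$, because the special fibre of $\cS$ is reduced. The conductor then lies in the maximal ideal of $R$, so $c_v>0$.

For the last statement, adjunction gives
\[
\deg\LL|_Z=2p_a(Z)-2+\sum(1+c_u-c_v),
\]
where the sum runs over the nodes joining some $S_v\subset Z$ to some $S_u\not\subset Z$. At each such node $c_u\le0<c_v$, so no term of the sum is positive.
\end{proof}

\section{Multiplicities in a modular compactification}\label{S:Mult}

\subsection{Curves with reductive automorphism group}

\begin{proposition}\label{P:Bound}
Let $(C,\pn)$ be smoothable, with reductive automorphism group. Then
\[
\sum_{m_B=1}w_B+\sum_{m_B>1,\ h_B=0}m_B\le N,
\]
and all terms on the left are non-negative. If $g\le1$, then $C$ has no multiple rational component.
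\end{proposition}
\begin{proof}
By Proposition \ref{P:Slope} and Lemma \ref{L:Multiple},
\[
2g-2+n\ge\sum_{m_B=1}w_B+\sum_{m_B>1}m_B(1-h_B).
\]
The stated inequality follows from \eqref{E:Hurwitz}, and $w_B\ge0$ by Lemma \ref{L:Reduced}.

Suppose $g\le1$ and that $S_v$ dominates a multiple rational component. Let $Z$ be the curve of Lemma \ref{L:Conductor} which contains $S_v$. Every component of $Z$ is either contracted or dominates a multiple component of genus at most one. By Proposition \ref{P:Slope} and Lemma \ref{L:Multiple}, $\LL$ has non-negative degree on each component of $Z$ and positive degree on $S_v$. This contradicts $\deg\LL|_Z\le2p_a(Z)-2\le0$.
\end{proof}

\subsection{Degenerating the $j$-invariant}

\begin{lemma}\label{L:Specialize}
Consider a family of curves over a discrete valuation ring containing $k$. Let $B$ be a geometrically irreducible component of the generic fibre. Suppose that $B$ is rational, or that $B$ is elliptic and its $j$-invariant has negative valuation. Then the geometric special fibre has a rational component of multiplicity at least $m_B$.
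\end{lemma}
\begin{proof}
By specialization of cycles, each component of the special fibre lying in the closure of $B$ has multiplicity at least $m_B$. After a base change, this closure is dominated by a semistable model of $\tilde B$. Under either hypothesis, the special fibre of such a model has only rational components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Mult}]
A geometric point of $\X$ specializes to the closed point of its fibre over $X$, which has reductive stabilizer. Proposition \ref{P:Bound} is valid over any algebraically closed extension of $k$. Together with Lemma \ref{L:Specialize}, it shows that at every geometric point of $\X$ the multiple rational components have multiplicity at most $N$, and that there are none if $g\le1$. By \eqref{E:Hurwitz}, a component of genus at least two has multiplicity at most $g-1$. This proves (1) and (3).

For (2) we may assume $g\ge1$. Choose a smooth cover of $\X$ by a scheme of finite type. By noetherian induction, it suffices to show that each integral closed subscheme $S$ of this cover has a dense open subset contributing finitely many values to $J(\X)$.

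After replacing $S$ by an integral scheme \'etale over it, we may assume that the components of the geometric generic fibre are defined over $S$. We may also assume that they induce the components of every fibre, with constant multiplicities and with simultaneous normalizations. Each elliptic component $B$ of multiplicity greater than $N$ then has a $j$-invariant in $H^0(S,\OO_S)$. We must show that this function is constant.

If it is not, choose a discrete valuation of $k(S)$ over $k$ at which it has a pole. The stack $\X$ is universally closed over $k$. So, after an extension of discrete valuation rings, the generic curve extends to a family in $\X$. By Lemma \ref{L:Specialize}, its special fibre has a rational component of multiplicity greater than $N$. This contradicts the first paragraph.
\end{proof}

\section{Finiteness of modular compactifications}\label{S:Finite}

Throughout this section we fix an integer $e\ge1$. A curve is \emph{$e$-bounded} if its elliptic components have multiplicity at most $e$. A substack is $e$-bounded if all of its curves are. Thus $J(\X)=\emptyset$ if and only if $\X$ is $N$-bounded, and Theorem \ref{T:Finite} is the case $e=N$ of Propositions \ref{P:Dominate}, \ref{P:Stacks} and \ref{P:Models} below.

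\subsection{Boundedness}

A \emph{bubble} of $(C,\pn)$ is an unmarked smooth rational component of multiplicity one which meets the rest of $C$ in exactly two points, both ordinary nodes of $C$. Since $2g-2+n>0$, the bubbles form disjoint chains. Let $C^\flat$ be the pointed curve obtained by replacing each maximal chain with a node. If $\Aut(C,\pn)$ is finite, then $C^\flat=C$.

\begin{lemma}\label{L:Bubbles}
There is an integer $M=M(g,n,e)$ with the following property. If $(C,\pn)$ is smoothable and $e$-bounded, with reductive automorphism group, then the multiplicities of the components of $C^\flat$ sum to at most $M$.
\end{lemma}
\begin{proof}
Call $B$ \emph{light} if it is rational, $m_B=1$, $w_B=0$ and $P_B=0$. By Proposition \ref{P:Bound} and \eqref{E:Hurwitz}, the multiplicities of the other components sum to at most
\[
M_1:=N+n+g\max(e,g).
\]
It remains to bound the number of light components which are not bubbles.

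Consider the bipartite graph whose vertices are the components and the multibranch points of $C_{\mathrm{red}}$, with one edge for each branch at such a point. It is connected, and its first Betti number is at most $h^1(\OO_{C_{\mathrm{red}}})\le g$.

If $B$ is light, then $\cc_B$ consists of two distinct points by Lemma \ref{L:Reduced}. The conductor of a unibranch singularity has multiplicity at least two, so both points lie over multibranch points. Thus $B$ has valence two. Computing the Euler characteristic of the graph gives
\[
\sum_{B\text{ not light}}\operatorname{val}(B)+\sum_{\text{points }x}(\operatorname{val}(x)-2)\le2g-2+2M_1.
\]
This bounds the number of light components adjacent to a point which has valence at least three, or lies on a non-light component, or is marked.

Let $B$ be any other light component. Each point adjacent to $B$ is unmarked and has exactly two branches, both on light components. The local ring of $C$ there is reduced and contains the Jacobson radical of its normalization, so the point is a node. The two branches cannot both lie on $B$, since then $C$ would be an unmarked nodal cubic. Hence $B$ is a bubble.
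\end{proof}

\begin{lemma}\label{L:Bounded}
The smoothable $n$-pointed curves of genus $g$ with $\sum_Bm_B\le M$ lie in an open substack $\W\subset\V_{g,n}$ of finite type.
\end{lemma}
\begin{proof}
On each component $B$, choose a smooth point of $C_{\mathrm{red}}$ and lift a uniformizer to $\OO_C$. These lifts define an effective Cartier divisor $H$ of degree $\sum_Bm_B$ which meets every component.

The curve embedding theorem \cite[Theorem 1.1]{CFHR} states that a Cartier divisor on a projective Cohen--Macaulay curve is very ample if it has degree at least $2p_a(C')+1$ on every generically Gorenstein subcurve $C'$. For a subcurve of $C$ we have $p_a(C')\le h^1(\OO_{C'})\le g$. Hence $(2g+1)H$ is very ample. It embeds $C$ with degree at most $(2g+1)M$ in a projective space of dimension at most $(2g+1)M$. So the curves in question occur in finitely many Hilbert schemes, and the lemma follows.
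\end{proof}

We fix such a substack $\W$, for the integer $M$ of Lemma \ref{L:Bubbles}.

\subsection{A universal space of limits}

Choose a smooth surjection $W\to\W$ from an affine scheme. The smooth curves form a dense open subset of $W$, which maps to $\Mbar_{g,n}$. Take the closure of the graph of this map in $W\times\Mbar_{g,n}$. By the flattening theorem \cite[I, 5.2.2]{RG}, its strict transform under a suitable blow-up of $\Mbar_{g,n}$ is flat. Let $T$ be the normalization of that blow-up, and let
\[
\Gamma\subset\V_{g,n}\times T
\]
be the reduced closure of the graph of $\M_{g,n}\dashrightarrow T$.

The pull-back of the flat family to $T$ is the closure of its generic fibre. Hence the part of $\Gamma$ lying over $\W$ is flat over $T$.

For $\tau\in T(k)$, let $\Lim(\tau)\subset\V_{g,n}$ be the fibre of $\Gamma$ over $\tau$. It is a closed subset. Fix a dense open subset of the coarse space of $\M_{g,n}$ over which $T\to\Mbar_{g,n}$ is an isomorphism. A curve lies in $\Lim(\tau)$ if and only if it has a smoothing, with generic fibre in that open subset, whose moduli map has limit $\tau$ in $T$. Since $T$ is proper, every smoothable curve lies in some $\Lim(\tau)$.

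\begin{lemma}\label{L:Limits}
Let $\X$ be a weakly modular compactification and let $\tau\in T(k)$. Then $\Lim(\tau)$ contains a closed point $C$ of $\X$. For any such $C$, we have $C^\flat\in\Lim(\tau)\cap\X$ and $\pi(C^\flat)=\pi(C)$. If $C$ is $e$-bounded, then $C^\flat\in\W$.
\end{lemma}
\begin{proof}
Since $\X$ is universally closed, the image of $\Gamma\cap(\X\times T)$ in $T$ is closed. It is also dense. So $\Lim(\tau)\cap\X$ is a non-empty closed subset of $\X$, and it contains a closed point $C$.

Choose a smoothing of $C$ with limit $\tau$. Near a chain of bubbles it is a family of nodal curves, and the chain can be contracted to a node exactly as in stable reduction. This gives a smoothing of $C^\flat$ with the same generic fibre, so $C^\flat\in\Lim(\tau)$.

Next, $C$ is an isotrivial specialization of $C^\flat$. To see this, separate the two branches of a node in the constant family $C^\flat\times\Delta$. Blow up one of the two resulting sections repeatedly in the special fibre, and glue the sections again. Since $\X$ is open, it follows that $C^\flat\in\X$ and $\pi(C^\flat)=\pi(C)$.

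The last statement follows from Lemma \ref{L:Bubbles}, because the stabilizer of $C$ is reductive.
\end{proof}

\begin{proposition}\label{P:Dominate}
Let $\X$ be a weakly modular compactification, and let $\phi:T\dashrightarrow X$ be the natural map.
\begin{enumerate}
\item If $C\in\Lim(\tau)\cap\X\cap\W$, then $\phi$ is regular at $\tau$ and $\phi(\tau)=\pi(C)$.
\item If $\phi$ is not regular at $\tau$, then some curve in $\X$ has an elliptic component $B$ with $m_B>e$, such that $\tilde B$ is covered by the normalization of a component of the stable curve below $\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z$ be the pull-back of $\Gamma$ to the open subscheme of $W$ lying over $\X$. It is a reduced scheme, with a flat map $q:Z\to T$ and a map $\psi:Z\to X$ induced by $\pi$. Let $T^\circ$ be a dense open set on which $\phi$ is regular. The equality $\psi=\phi\circ q$ holds on a dense open subset of $Z$, and hence on all of $q^{-1}(T^\circ)$.

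The two maps $Z\times_TZ\to X$ therefore agree over $T^\circ$. By flatness, the preimage of $T^\circ$ is schematically dense in $Z\times_TZ$. Since $X$ is separated, the two maps agree everywhere. By flat descent, $\psi$ descends to a morphism from the open set $q(Z)$ to $X$. This proves (1).

If $\phi$ is not regular at $\tau$, then by (1) the curve $C$ of Lemma \ref{L:Limits} is not $e$-bounded. Let $B$ be an elliptic component of $C$ with $m_B>e$. Take a smoothing of $C$ with limit $\tau$, and a semistable model dominating it. Some component $S_v$ covers $\tilde B$. It has positive genus, so it survives in the stable limit. This proves (2).
\end{proof}

\subsection{Counting compactifications}

\begin{proposition}\label{P:Stacks}
There are finitely many $e$-bounded modular compactifications.
\end{proposition}
\begin{proof}
Let $Q\subset W\times W$ be the set of pairs of $k$-points whose pointed curves are not isomorphic but lie in a common $\Lim(\tau)$. It is the difference of the images of two morphisms of finite type, so it is constructible. Let $Q_1,\dots,Q_r$ be the irreducible components of its closure. Let $A_i,A_i'\subset W$ be the closures of the two projections of $Q_i$. These sets depend only on $g$, $n$ and $e$.

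Let $\X$ be an $e$-bounded modular compactification. Its curves have finite automorphism groups, so $\X\subset\W$. Let $U\subset W$ be its preimage. The coarse moduli map is injective on isomorphism classes. So, by Lemma \ref{L:Limits} and Proposition \ref{P:Dominate}(1), each $\Lim(\tau)$ contains exactly one curve of $\X$.

The open set $U\times U$ is therefore disjoint from $Q$, and hence from every $Q_i$. As $Q_i$ is irreducible, $U$ must be disjoint from $A_i$ or from $A_i'$. Choose one such set for each $i$, and let $U'$ be the complement of their union. Then $U\subset U'$, and $U'\times U'$ is disjoint from $Q$.

We claim that $U=U'$. The curve at a point $x\in U'$ lies in some $\Lim(\tau)$, and so does the curve at some point $y\in U$. Since $(x,y)\notin Q$, these two curves are isomorphic, so $x\in U$. Thus there are at most $2^r$ possibilities for $\X$.
\end{proof}

\begin{proposition}\label{P:Models}
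The $e$-bounded weakly modular compactifications define finitely many birational models.
\end{proposition}
\begin{proof}
Let $\X$ be such a compactification. By Proposition \ref{P:Dominate}, $\phi:T\to X$ is a morphism. We claim that
\begin{equation}\label{E:Relation}
\phi(\tau)=\phi(\tau')\iff\Lim(\tau)\cap\Lim(\tau')\cap\X\cap\W\ne\emptyset.
\end{equation}
The implication from right to left is Proposition \ref{P:Dominate}(1). Conversely, let $C$ and $C'$ be closed points of $\X$ in $\Lim(\tau)$ and $\Lim(\tau')$. By Lemma \ref{L:Limits} and Proposition \ref{P:Dominate}(1), they map to $\phi(\tau)$ and $\phi(\tau')$. If these are equal, then $C\simeq C'$, since a fibre of $\pi$ has only one closed point. The curve $C^\flat$ then lies in the intersection in \eqref{E:Relation}.

Let $\Gamma_\W$ be the part of $\Gamma$ over $\W$, and put $\mathcal R:=\Gamma_\W\times_\W\Gamma_\W$. This is a stack of finite type which does not depend on $\X$. By \eqref{E:Relation}, the closed subset $T\times_XT$ of $T\times T$ is the image of the open substack of $\mathcal R$ lying over $\X$. It is therefore the union of the closures of the images of those irreducible components of $\mathcal R$ which meet this open substack.

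So there are only finitely many possibilities for the partition of $T$ into fibres of $\phi$. When $\phi$ is birational, the normalization of $X$ is the Stein factorization of $\phi$, which is determined by this partition.
\end{proof}

\appendix
\section{Multiple elliptic tails}\label{A:Tails}

Here we construct the curves of Example \ref{E:Tails}. Assume $g\ge1$ and $(g,n)\ne(1,1)$. Choose a smooth stable curve $(C_0,\pn,q)$ of genus $g-1$.

Let $(B,o)$ be an elliptic curve, and let $L$ be a line bundle on $B$ of exact order $m\ge3$. Let $B_m$ be the spectrum of the graded $\OO_B$-algebra
\[
\OO_B\oplus L\oplus\dots\oplus L^{m-2}\oplus L^{m-1}(o),
\]
in which products of degree at least $m$ are zero. Let $z$ be a uniformizer at $o$, let $x$ be a local generator of $L$, and put $w=x^{m-1}/z$. The ideal $(z,x)$ cuts out the subscheme $\Spec k[w]/(w^2)$. Glue $B_m$ to $C_0$ by identifying this subscheme with the divisor $2q$, and call the result $C_m$. Its completed local ring at the gluing point is
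\[
k[[z,x,w]]/(xw,\ zw-x^{m-1}).
\]
So $C_m$ is a local complete intersection.

\begin{proposition}
The pointed curve $(C_m,\pn)$ has genus $g$, is smoothable, and has finite automorphism group. If $m>3g-3+n$, it lies in no weakly modular compactification.
\end{proposition}
\begin{proof}
\emph{Genus.} We have $\chi(\OO_{C_m})=1+(2-g)-2=1-g$. The global functions on $B_m$ are spanned by $1$ and a section of $L^{m-1}(o)$. That section does not vanish at $o$, because $L^{m-1}$ is non-trivial. Hence $h^0(\OO_{C_m})=1$.

\emph{Smoothability.} Fix an isomorphism $L^m\simeq\OO_B$, and choose the formal generator $x$ at $o$ so that $x^m$ corresponds to $1$. Deform $C_0\setminus q$ trivially, and deform $B_m\setminus o$ by the equation $x^m=t^m$. At the gluing point, use the complete intersection
\[
(x-t)w=0,\qquad zw=\frac{x^m-t^m}{x-t}.
\]
Where $z$ is invertible, these equations reduce to $x^m=t^m$. Where $w$ is invertible, they give $x=t$ and $z=mt^{m-1}/w$, which is the trivial family with coordinate $w$. The three pieces thus glue modulo each power of $t$, and Grothendieck's existence theorem gives a flat family over $\Delta$.

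The generic fibre is smooth. This is clear away from the gluing point and where $w\ne0$. Where $w=0$ and $t\ne0$, the coordinate $x$ is a simple root of $x^m-t^m$ different from $t$, and the two equations have independent differentials.

\emph{Automorphisms.} A vector field on $(C_m,\pn)$ restricts to vector fields on $C_0$ and $B_m$. The first vanishes at $q$ and at the marked points, so it is zero. The second therefore preserves the ideal $(z,x)$ and acts as zero on $k[w]/(w^2)$. These conditions respect the grading, so it suffices to consider a derivation of some degree $i$, with $-1\le i\le m-1$.
\begin{itemize}
\item If $i=-1$ or $1\le i\le m-3$, the derivation is zero, because $H^0(L^i)=0$.
\item If $i=0$, it induces a vector field on $B$ vanishing at $o$, so it is $\OO_B$-linear. It then sends $x\mapsto cx$ and $w\mapsto(m-1)cw$ for a constant $c$, which forces $c=0$.
\item If $i=m-2$, it is $\OO_B$-linear and is given by a section of $L^{m-2}(o)$. A non-zero section does not vanish at $o$, so it would send $x$ to a unit times $w$, which is not in $(z,x)$.
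\item If $i=m-1$, it is given by a section of $T_B\otimes L^{m-1}(o)$. A non-zero section would send $z$ to a unit times $w$, which is again impossible.
\end{itemize}
Thus there are no vector fields, and the automorphism group is finite.

Finally, the construction can be carried out in families as $(B,L)$ varies. So every open substack of $\V_{g,n}$ containing $C_m$ contains curves of the same form with infinitely many different $j$-invariants. The last statement now follows from Theorem \ref{T:Mult}(2).
\end{proof}

\end{document}
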